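# Small deviations of stable vectors and metric entropy: the exact range of the Kuelbs–Li correspondence

Claude

*Autonomous unpublished manuscript*

For Gaussian vectors, an upper bound for the entropy numbers of the generating operator is equivalent to an upper bound for the small deviation function. We determine when this remains true for symmetric $\alpha$-stable vectors. The equivalence holds at the small deviation exponent $\tau$ if and only if the underlying space does not contain $\ell_r^n$ uniformly, where $1/r=1/\alpha-1/\tau$. In particular, it holds in every space when $\tau<\alpha$. We also show that a stable vector and its conditionally Gaussian version always have small deviation functions of the same order. This proves a conjecture of Aurzada, Lifshits and Linde and gives a necessary and sufficient entropy condition for all exponents. As an application, we find the small deviation rate of the $\alpha$-stable sheet in $L_q$, $q<\infty$.

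*Keywords:* cotype; finite representability; metric entropy; random operators; small deviations; stable processes

## 1. Introduction

Let $E$ be a real separable Banach space with unit ball $B_E$ and dual $E'$, and let $0<\alpha<2$. A weak-$*$ measurable random vector $X$ in $E'$ is *symmetric $\alpha$-stable* (S$\alpha$S), with generating operator $u:E\to L_\alpha(S,\sigma)$, if

$$\mathbf E e^{i\langle z,X\rangle}=e^{-\|uz\|_\alpha^\alpha},\qquad z\in E.$$

We study the small deviation function $\phi(X,\varepsilon):=-\log\mathbb P(\|X\|\le\varepsilon)$ through the entropy numbers $e_n(u)$. Here $e_n(u)$ is the infimum of the radii for which $2^{n-1}$ balls cover $u(B_E)$. Up to a constant factor, it does not depend on the choice of $u$.

The notation $f\preceq g$, or $g\succeq f$, means $\limsup f/g<\infty$, and $f\approx g$ means $f\preceq g\preceq f$. We call a slowly varying function $L$ *admissible* if $L(t)\approx L(t^p)$ for every $p>0$.

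One may take $\sigma$ to be a probability measure and $(uz)(s)=\langle z,\varphi(s)\rangle$ with a bounded function $\varphi:S\to E'$; see Aurzada, Lifshits and Linde (2009), Section 2. Then $X$ has the LePage representation

$$X\overset{d}{=}c_\alpha\sum_{j\ge1}\Gamma_j^{-1/\alpha}g_j\,\varphi(V_j).\tag{1.1}$$

The points $(\Gamma_j,V_j)$ form a Poisson process $\Pi$ on $(0,\infty)\times S$ with intensity $dt\otimes\sigma$, and the $g_j$ are independent standard normal variables. Let $\mathbb Q$ be the law of $\Pi$. For fixed $\Pi$, the series is a Gaussian vector $Y$. Up to a constant factor, it is generated by the random operator

$$v:E\to\ell_2,\qquad vz=\big(\Gamma_j^{-1/\alpha}(uz)(V_j)\big)_{j\ge1}.$$

For Gaussian vectors the link with entropy is classical; see Mourtada (2026) for a recent non-asymptotic version.

**Proposition 1.1 (Kuelbs and Li (1993), Li and Linde (1999)).** *Let a Gaussian vector $Y$ be generated by $v:E\to\ell_2$. For $\tau>0$ and admissible $L$,*

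$$e_n(v)\preceq n^{-1/2-1/\tau}L(n)\quad\Leftrightarrow\quad\phi(Y,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau .$$

*The implication "$\Rightarrow$" also holds with $\succeq$ on both sides.*

The stable counterpart would be

$$e_n(u)\preceq n^{1/\alpha-1/\tau-1}L(n)\quad\Leftrightarrow\quad\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau.\tag{1.2}$$

The earlier results on it are as follows.

**Proposition 1.2.**

(a) (Li and Linde (2004)) *Almost surely, $e_n(v)\succeq n^{1/2-1/\alpha}e_n(u)$.*

(b) (Li and Linde (2004), Aurzada (2007)) *If $L$ is a power of the logarithm and $1/\tau>1/\alpha-1$, then "$\Leftarrow$" in (1.2) holds. The implication "$\Rightarrow$" is false in general.*

(c) (Aurzada, Lifshits and Linde (2009), Theorem 1.3) *The implication "$\Rightarrow$" holds if $e_n(u)$ is replaced by the larger numbers $e_n(u:E\to L_\infty(S,\sigma))$.*

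As far as we know, (c) has remained the best general result in this direction. We show that the passage to $L_\infty$ is unnecessary outside an explicit set of exponents.

A space *contains $\ell_r^n$ uniformly* if, for some $C$ and all $n$, it has a subspace $C$-isomorphic to $\ell_r^n$. We call $\tau>0$ *critical for $E'$* if

$$\frac1\tau=\frac1\alpha-\frac1r\quad\text{for some }r\in[1,\infty]\text{ such that }E'\text{ contains }\ell_r^n\text{ uniformly.}$$

**Theorem 1.3.** *For $\tau>0$, the following are equivalent.*

(i) *The exponent $\tau$ is not critical for $E'$.*

(ii) *The equivalence (1.2) holds for every S$\alpha$S vector in $E'$ and every admissible $L$.*

*In this case, (1.2) also holds with $\approx$ on both sides.*

Thus (1.2) holds in every space when $\tau<\alpha$. It holds in every space of cotype $q$ when $1/\tau>1/\alpha-1/q$. An infinite-dimensional Hilbert space has one critical exponent, and $L_q[0,1]$, $2<q<\infty$, has two.

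At a critical exponent, $e_n(u)$ carries too little information. Our second result shows that $e_n(v)$ always suffices.

**Theorem 1.4.** *There is a constant $C_\alpha$, depending only on $\alpha$, such that for every S$\alpha$S vector and every $\varepsilon>0$,*

$$\phi(X,\varepsilon)\le\mathbf E_{\mathbb Q}\phi(Y,\varepsilon)\le C_\alpha\phi(X,\varepsilon).$$

*Moreover, $\mathbb Q$-almost surely, $\frac14\phi(X,\varepsilon)\le\phi(Y,\varepsilon)\le4C_\alpha\phi(X,\varepsilon)$ for all sufficiently small $\varepsilon$.*

This proves both parts of Conjecture 5.1 of Aurzada, Lifshits and Linde (2009), which asserts that $\phi(X,\cdot)$ and $\phi(Y,\cdot)$ obey the same upper and lower bounds of the form $\varepsilon^{-\tau}L(1/\varepsilon)^\tau$. Two of its four implications were proved there. Together with Proposition 1.1, we obtain the following.

**Corollary 1.5.** *For every $E$, every $\tau>0$ and every admissible $L$,*

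$$\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau\quad\Leftrightarrow\quad e_n(v)\preceq n^{-1/2-1/\tau}L(n)\quad\mathbb Q\text{-a.s.}$$

Sections 2–4 prepare the proof of Theorem 1.3. In Section 2 we improve the behavior of a Gaussian vector by discarding a few dimensions. Section 3 uses this to pass from entropy in $L_\alpha$ to entropy in $L_2$. Section 4 turns the absence of $\ell_r^n$ into an inequality for Lévy processes. Theorem 1.4 is proved in Section 5, which can be read independently, and Theorem 1.3 in Section 6. Section 7 contains examples.

## 2. Gaussian estimates on subspaces of small codimension

### 2.1. Notation and tools

Below, $\mathcal H$ is a finite-dimensional Euclidean space, $G$ and $G'$ are independent standard Gaussian vectors, and $\gamma_H$ and $P_H$ denote the standard Gaussian measure on, and the orthogonal projection onto, a subspace $H$. For a random vector $\xi$, put $\|\xi\|_{(q)}:=(\mathbf E\|\xi\|^q)^{1/q}$.

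We freely use Anderson's inequality, Gaussian isoperimetry, the Sudakov and dual Sudakov inequalities, the contraction principles and the Hoffmann-Jørgensen inequality; see Ledoux and Talagrand (1991). We also need four further results.

- **Duality** (Artstein, Milman and Szarek (2004)). There is an absolute integer $C$ such that $e_{Ck}(u^*)\le Ce_k(u)$ for all $u:E\to\mathcal H$ and all $k$.
- **Type and cotype** (Maurey and Pisier (1976)). A space that does not contain $\ell_\infty^n$ uniformly has finite cotype. If it does not contain $\ell_r^n$ uniformly, where $1\le r<2$, it has type $p$ for some $p>r$.
- **Contraction** (Caffarelli (2000)). The standard Gaussian measure conditioned on a convex set with non-empty interior is the law of $\mathcal T(G)$, where $\mathcal T$ is the 1-Lipschitz gradient of a convex function.
- **The Maurey–Pisier inequality** (Pisier (1986a)). If $W:\mathcal H\to\mathcal H$ is Lipschitz and $\mathbf EW(G)=0$, then $\mathbf E\Psi(W(G))\le\mathbf E\Psi(\frac\pi2DW(G)G')$ for convex $\Psi$.

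Write $[t]:=\max(t,1/t)$. Fix $a>1/2$ and $0<\delta<a-1/2$. For $\lambda>0$ and $n$ a power of 2, set

$$\omega(k):=\lambda\,(k/n)^{-a}[k/n]^{\delta}.\tag{2.1}$$

Then $t^{-a-\delta}\le\omega(tk)/\omega(k)\le t^{-a+\delta}$ for $t\ge1$. Constants $c,C$ may change from line to line. They never depend on $n$, $\lambda$ or the dimension of $\mathcal H$.

### 2.2. Random covariances

Let $F$ have cotype $q$, where $q\ge2$ is an integer, and let $w:\mathcal H\to F$ be linear. For a positive semidefinite operator $\Sigma$, put $\ell(\Sigma):=\|w\Sigma^{1/2}G\|_{(q)}$. This function is increasing and subadditive. The proof of (a) below is the variational argument of Pisier (1986b).

**Lemma 2.1.** *Let $\Sigma$ be random.*

(a) *If $0\le\Sigma\le I$ and $\mathbf E\Sigma\le\eta I$, then $\mathbf E\ell(\Sigma)^q\le C\eta\,\ell(I)^q$.*

(b) *If $\Sigma=A_1+\dots+A_m$, where the $A_j$ are independent, $0\le A_j\le I$ and $\mathbf EA_j\le I/m$, then $\mathbf E\ell(\Sigma)^q\le C\ell(I)^q$.*

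**Proof.** (a) By cotype, the supremum of $\sum_i\ell(\Sigma_i)^q$ over finite families with $\sum_i\Sigma_i\le I$ is at most $C\ell(I)^q$. Normalize this supremum to be 1.

Each such family defines a seminorm $p(B):=(\sum_i\ell(B\Sigma_iB^*)^q)^{1/q}$ on operators, and $p(B)\le\|B\|$. If $0\le\Sigma\le I$, then $\Sigma+(I-\Sigma)^2\le I$, so

$$\ell(\Sigma)^q+p(I-\Sigma)^q\le1 .$$

Choose a linear functional $f$ with $|f|\le p$ and $f(I)=p(I)$. Pass to a limit along families with $p(I)\to1$. The limit functional has $\|f\|\le1=f(I)$, and

$$\ell(\Sigma)^q\le1-|1-f(\Sigma)|^q\le qf(\Sigma),\qquad0\le\Sigma\le I.$$

Taking expectations proves (a).

(b) Let $\mathcal P$ be the space of square integrable $\mathcal H$-valued functions of $(A_1,\dots,A_m)$ whose Hoeffding decomposition has degree at most $q$. Let $\mathbf E_j$ denote integration in $A_j$. For $U\in\mathcal P$,

$$\mathbf E\langle\Sigma U,U\rangle\le2\sum_j\mathbf E|A_j^{1/2}\mathbf E_jU|^2+2\sum_j\mathbf E|U-\mathbf E_jU|^2\le(2+2q)\mathbf E|U|^2 .$$

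So multiplication by $\Sigma$, compressed to $\mathcal P$, has norm at most $2+2q$. Multiplication by $\Sigma$ raises the degree by at most one. Applying it $q$ times to a constant vector therefore gives $\mathbf E\Sigma^q\le(2+2q)^qI$.

Let $Q_i$ be the spectral projection of $\Sigma$ for $(4^i,\infty)$. Then $\mathbf EQ_i\le C4^{-iq}I$ and $\Sigma\le I+\sum_{i\ge0}4^{i+1}Q_i$. Hence $\ell(\Sigma)\le\ell(I)+\sum_i2^{i+1}\ell(Q_i)$, and (a) gives the assertion. □

### 2.3. Choice of the subspace

Part (a) of the next result is a dimension-free relative of the regular ellipsoids of Pisier (1989). Paouris and Pathak (2026) recently obtained optimal regular positions of convex bodies. They too bound local Gaussian widths by means of a conditioned Gaussian measure with non-degenerate covariance.

**Proposition 2.2.** *Let $u:E\to\mathcal H$ satisfy $e_k(u)\le\omega(k)$ for all $k$, and let $N\in\mathbb N$.*

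(a) *For every $b>1/2$, there is a subspace $H$ of codimension at most $C_bN$ such that*
$$e_m(P_Hu)\le C_b(N/m)^b\omega(N),\qquad1\le m\le N.$$

(b) *If $E'$ has cotype $q\in\mathbb N$, there is a subspace $H$ of codimension at most $CN$ such that $\|u^*P_HG\|_{(q)}\le C\sqrt N\omega(N)$.*

**Proof.** *A small ball estimate.* Assume $u\neq0$ and define $\varepsilon_m$ by $\mathbb P(\|u^*G\|\le\varepsilon_m)=e^{-m}$. We argue as in Kuelbs and Li (1993). By isoperimetry, the $2\sqrt m$-neighborhood of $\{x:\|u^*x\|\le\varepsilon_{2m}\}$ has Gaussian measure at least $1/2$. Covering its image and using Anderson's inequality gives

$$\varepsilon_m\le\varepsilon_{2m}+2\sqrt m\,e_m(u^*).$$

By duality, $e_m(u^*)\le C\omega(m)$. Since $\varepsilon_m\to0$, summation yields $\varepsilon_N\le C\sqrt N\omega(N)$. Put $K:=\{x:\|u^*x\|\le\varepsilon_N\}$.

*The subspace.* Fix $0<\eta<1$ and start with $H=\mathcal H$. As long as some unit vector $e\in H$ satisfies

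$$\gamma_H(K)<(1-\eta^2/3)\,\gamma_{H\cap e^\perp}(K),$$

replace $H$ by $H\cap e^\perp$. This stops after at most $3N/\eta^2$ steps, and $\gamma_H(K)\ge e^{-N}$ throughout. We now work in the final $H$, writing $K$ for $K\cap H$.

Let $Z$ have law $\gamma_H$ conditioned on $K$. For a unit vector $e\in H$, put $h(t):=\gamma_{H\cap e^\perp}(K-te)/\gamma_{H\cap e^\perp}(K)$. Then $0\le h\le1$ and $\mathbf Eh(g)\ge1-\eta^2/3$ for standard normal $g$. Therefore

$$\mathbf E\langle Z,e\rangle^2\ge\mathbf Eg^2h(g)\ge1-\big(3\,\mathbf E(1-h(g))^2\big)^{1/2}\ge1-\eta.$$

Write $Z=\mathcal T(G)$ as in Caffarelli's theorem, so that $0\le D\mathcal T\le I$. The Gaussian Poincaré inequality gives

$$\mathbf ED\mathcal T(G)\ge\mathbf E(D\mathcal T(G))^2\ge(1-\eta)I.$$

Thus $A:=I-D\mathcal T(G)$ satisfies $0\le A\le I$ and $\mathbf EA^2\le\eta I$. For convex $\Psi$,

$$\mathbf E\Psi(G-Z)\le\mathbf E\Psi(\tfrac\pi2AG').\tag{2.2}$$

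*Proof of* (b). By (2.2) and Lemma 2.1(a),

$$\|u^*G\|_{(q)}\le\varepsilon_N+C\eta^{1/q}\|u^*G\|_{(q)}.$$

Choose $\eta$ so that $C\eta^{1/q}\le1/2$.

*Proof of* (a). Put $\Theta(t):=\mathbf E\operatorname{dist}(G,tK)^2$. Gaussian concentration gives $\Theta(1)\le CN$. We claim that

$$\mathbf E\operatorname{dist}(AG',tK)^2\le\eta\,\Theta(t).\tag{2.3}$$

Let $R(x)$ be $x$ minus its nearest point in $tK$. This map is odd, so its Hermite coefficients $R_k\in H^{\otimes k}\otimes H$ satisfy $R_0=0$ and $\sum_k|R_k|^2=\Theta(t)$. For a fixed operator $0\le B\le I$, put

$$R_B(x):=\mathbf ER\big(Bx+(I-B^2)^{1/2}G\big).$$

By convexity, $Bx-R_B(x)\in tK$. By Mehler's formula, $R_B$ has coefficients $(B^{\otimes k}\otimes I)R_k$. Consequently,

$$\mathbf E\operatorname{dist}(BG',tK)^2\le\sum_{k\ge1}\langle(B^2\otimes I\otimes\dots\otimes I)R_k,R_k\rangle .$$

Substituting $B=A$ and averaging proves (2.3).

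Since $Z\in K$, (2.2) and (2.3) give, for $t\ge1$,

$$\Theta(3t)\le\mathbf E\operatorname{dist}(G-Z,\tfrac\pi2tK)^2\le3\eta\,\Theta(t).$$

Write $b=1/2+1/p$ and take $\eta=3^{-p-1}$. Then $\Theta(t)\le CNt^{-p}$ for $t\ge1$.

Let $T:=\varepsilon_N^{-1}P_Hu(B_E)$, so that $\langle x,y\rangle\le1$ on $K\times T$. For $\rho\ge N^{-1/2}$ and $t=(\rho\sqrt N)^{2/(p+2)}$,

$$\mathbf E\sup_{y\in T,\,|y|\le\rho}\langle G,y\rangle\le t+\rho\,\Theta(t)^{1/2}\le Ct.$$

As $T-T=2T$, Sudakov's inequality splits every subset of $T$ of diameter at most $\rho$ into at most

$$\exp(Ct^2/\rho^2)=\exp\big(CN(\rho\sqrt N)^{-1/b}\big)$$

sets of diameter at most $\rho/2$. Multiplying over the scales $2^j\rho$, $j\ge0$, gives a bound of the same form for the covering number of $T$ at radius $\rho$. Hence $e_m(T)\le CN^{-1/2}(N/m)^b$, which is (a). □

## 3. A change of density

If $h>0$ is a probability density with respect to $\sigma$, then $h^{-1/\alpha}u:E\to L_\alpha(h\sigma)$ also generates $X$. Put $\kappa:=1/\alpha-1/2$ and

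$$|f|_h:=\|h^{-1/\alpha}f\|_{L_2(h\sigma)}=\|h^{-\kappa}f\|_{L_2(\sigma)}.$$

Let $e_k(u;h)$ denote the entropy numbers of $u$ for this norm. The following is an entropy analogue of the factorization theorems of Maurey (1974).

**Proposition 3.1.** *Suppose that $\varphi$ is bounded and that*

$$e_k(u:E\to L_\alpha)\le\omega(k)[k/n]^{-\delta/2},\qquad k\ge1.$$

*Then there is a probability density $h\ge1/2$ with $e_k(u;h)\le C\omega(k)$ for all $k$.*

**Proof.** *Finite-dimensional $E$.* The number

$$A:=\inf_h\sup_k\,e_k(u;h)/\omega(k)$$

is finite. We show that $A\le C$, and may assume $A\ge1$. After changing to a nearly optimal density, we have $e_k(u:E\to L_2(\sigma))\le2A\omega(k)$ for all $k$. The $L_\alpha$-entropy is unchanged.

Let $\eta,\epsilon\in(0,1)$ be parameters, and define $\theta\in(0,1)$ by $1/2=\theta/\alpha+(1-\theta)/4$. Let $m$ be a power of 2. Apply Proposition 2.2(a) in $\mathcal H=u(E)$ with $1/2<b<a-\delta$ and $N=\nu m$. For a large integer $\nu=\nu(\eta)$, we obtain an orthogonal projection $P$ of rank at most $C\nu m$ such that

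$$e_m((I-P)u)\le C\nu^{b-a+\delta}A\omega(m)\le\eta A\omega(m).$$

Let $\chi$ be the sum of the squares of an orthonormal basis of the range of $P$. Put $\epsilon_m:=\epsilon[m/n]^{-\theta\delta}$. By Markov's inequality, $\chi\le C\nu m/\epsilon_m$ outside a set $D_m$ with $\sigma(D_m)\le\epsilon_m$. The dual Sudakov inequality then gives

$$e_m(\mathbb 1_{D_m^c}P:L_2\to L_4)\le C(\nu/\epsilon_m)^{1/2}.$$

By successive refinement, we can split $u(B_E)$ into at most $2^{4(m-1)}$ cells so that the difference $f$ of any two elements of a cell satisfies

$$\|f\|_2\le CA\omega(m),\qquad\|(I-P)f\|_2\le C\eta A\omega(m),$$

$$\|\mathbb 1_{D_m^c}Pf\|_4\le C(\nu/\epsilon_m)^{1/2}A\omega(m),\qquad\|f\|_\alpha\le C\omega(m)[m/n]^{-\delta/2}.$$

Pointwise, $|f|\le2|(I-P)f|+\min(|f|,2|Pf|)$. Estimating the last term by Hölder's inequality between $L_\alpha$ and $L_4$, we get

$$\|\mathbb 1_{D_m^c}f\|_2\le C\big(\eta A+(\nu/\epsilon)^{1/2}A^{1-\theta}\big)\omega(m).$$

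The union $D$ of the sets $D_m$ over all dyadic $m$ has measure at most $C\epsilon$. Put $R:=\eta^{-1/\kappa}$ and choose $\epsilon=\epsilon(\eta)$ so that $R\sigma(D)\le1$. The density $h:=(1+R\mathbb 1_D)/(1+R\sigma(D))$ satisfies

$$|f|_h\le2^\kappa\big(\eta\|f\|_2+\|\mathbb 1_{D^c}f\|_2\big).$$

Hence $e_{4m-3}(u;h)\le(C\eta A+C_\eta A^{1-\theta})\omega(m)$ for all dyadic $m$. By monotonicity and the regularity of $\omega$,

$$A\le C\eta A+C_\eta A^{1-\theta},$$

where $C$ does not depend on $\eta$. Taking $C\eta\le1/2$ bounds $A$. Replacing a density $h$ by $(1+h)/2$ costs at most a factor $2^\kappa$.

*General $E$.* Take increasing finite-dimensional subspaces with dense union, and corresponding densities $h_j\ge1/2$. Along a subsequence, the bounded functions $h_j^{-2\kappa}$ converge weakly in $L_2$. Write the limit as $h^{-2\kappa}$. Then $h\ge1/2$, and $\int h\,d\sigma\le1$ by convexity and Fatou's lemma.

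For each $z$ we have $|uz|_{h_j}\to|uz|_h$. So the bounds on packing numbers pass to the limit, and $e_k(u;h)\le C\omega(k)$. Finally, add a constant to $h$ to make its integral 1. □

## 4. Lévy processes in spaces without $\ell_r^n$

The construction in the next proof follows the approximate eigenvector idea behind the theorem of Krivine (1976).

**Proposition 4.1.** *Let $2<r\le\infty$ and suppose that $F$ does not contain $\ell_r^n$ uniformly. Choose an integer $q$ such that $F$ has cotype $q$, with $q>r$ if $r<\infty$. Then there is $J\in\mathbb N$ such that*

$$\|M_1\|_{(q)}\le\tfrac14\max_{|j|\le J}2^{-j/r}\|M_{2^j}\|_{(q)}\tag{4.1}$$

*for every symmetric Lévy process $M$ with finite $q$-th moments and values in a finite-dimensional subspace of $F$.*

Such a $q$ exists, because a space containing $\ell_\infty^n$ uniformly contains every $\ell_r^n$ uniformly.

**Proof.** For $r=\infty$, cotype gives $\|M_{2^J}\|_{(q)}\ge c2^{J/q}\|M_1\|_{(q)}$, which suffices.

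Let $r<\infty$ and suppose that the assertion fails. For each $J$ there is then a process $M^J$ with $\|M_1^J\|_{(q)}=1$ and $\|M_t^J\|_{(q)}\le8t^{1/r}$ for $2^{-J}\le t\le2^J$.

*Step 1: random vectors spanning $\ell_r^d$.* For step functions $f$ with bounded support in $(0,\infty)$, define

$$\|f\|_*:=\lim_J\Big\|\int f\,dM^J\Big\|_{(q)}$$

along a free ultrafilter. This seminorm is monotone in $|f|$ and depends only on $\mu_f(x):=|\{|f|>x\}|$. Moreover, $\|\mathbb 1_{(0,1)}\|_*=1$ and

$$\|f\|_*\le8\int_0^\infty\mu_f(x)^{1/r}dx.$$

It therefore extends, with the same properties, to the Lorentz space $L_{r,1}(0,\infty)$. Splitting a function into two equimeasurable halves shows that $\mu_g\le2\mu_f$ implies $\|g\|_*\le2\|f\|_*$.

Given $d\in\mathbb N$, choose $0<\theta<r$ with $d^{\theta/r}\le2$. Take $f$ with $\mu_f(x)=x^{-r}[x]^{-\theta}$. Then $f\in L_{r,1}$ and $\|f\|_*\ge1$. Let $f_1,\dots,f_d$ be disjointly supported copies of $f$, and let $g=\sum_it_if_i$ with $\|t\|_r=1$. We have

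$$\tfrac12\mu_f\le\Big(\sum_i|t_i|^{r+\theta}\Big)\mu_f\le\mu_g\le\Big(\sum_i|t_i|^{r-\theta}\Big)\mu_f\le2\mu_f .$$

So $\frac12\|f\|_*\le\|g\|_*\le2\|f\|_*$. Approximate $f$ by a step function and integrate its disjoint translates against a suitable $M^J$. After normalization, we obtain i.i.d. symmetric vectors $\zeta_1,\dots,\zeta_d$ with

$$\tfrac13\|t\|_r\le\Big\|\sum_it_i\zeta_i\Big\|_{(q)}\le3\|t\|_r,\qquad t\in\mathbb R^d.\tag{4.2}$$

*Step 2: removal of the randomness.* Fix $l$. Let $m\to\infty$, with $d\ge lm$ so large that $md^{2/r-1}\to0$. For disjoint index sets $I_1,\dots,I_l$ of size $m$, put $U_i:=m^{-1/r}\sum_{j\in I_i}\zeta_j$.

Fix a unit vector $t\in\ell_r^l$. Write $\sum_it_iU_i=\sum_jy_j$, where $y_j$ is a multiple of $\zeta_j$, and put $\xi:=\|\sum_jy_j\|$. By (4.2),

$$\Delta:=\big(\mathbf E\max_j\|y_j\|^q\big)^{1/q}\le3(lm)^{1/q}m^{-1/r}\to0.$$

Also, (4.2) gives $d\,\mathbf E\langle z,\zeta_1\rangle^2\le9d^{2/r}$ for $z$ in the unit ball of $F'$. Hence

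$$s^2:=\sup_z\sum_j\mathbf E\langle z,y_j\rangle^2\le9lm\,d^{2/r-1}\to0.$$

The Efron–Stein inequality, followed by symmetrization and contraction, yields

$$\operatorname{Var}\xi\le s^2+\mathbf E\sup_z\sum_j\langle z,y_j\rangle^2\le2s^2+C\Delta(\mathbf E\xi^2)^{1/2}\to0.$$

By Hoffmann-Jørgensen's inequality, $1/3\le C(\mathbf E\xi+\Delta)$. Thus $c\le\xi\le4$ with probability tending to one, where $c>0$ depends only on $q$.

Apply this to all $t$ in a fine finite net of the unit sphere. Some realization of $(U_1,\dots,U_l)$ is then equivalent to the unit vector basis of $\ell_r^l$, with a constant independent of $l$. This contradicts the hypothesis. □

## 5. Comparison with the associated Gaussian vectors

We use the modified logarithmic Sobolev inequality of Wu (2000). For a functional $F$ of $\Pi$ with $e^F$ integrable, it states that

$$\operatorname{Ent}(e^F)\le\mathbf E_{\mathbb Q}\Big[e^F\iint\Psi(D_{t,s}F)\,dt\,d\sigma(s)\Big].\tag{5.1}$$

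Here $\operatorname{Ent}(U)=\mathbf EU\log U-\mathbf EU\log\mathbf EU$, the difference operator is $D_{t,s}F=F(\Pi\cup\{(t,s)\})-F(\Pi)$, and $\Psi(y)=ye^y-e^y+1\le y^2e^{|y|}$.

**Proof of Theorem 1.4.** Let $(z_i)$ be dense in $B_E$. We first replace the norm by $\max_{i\le l}|\langle z_i,\cdot\rangle|$, and so regard $Y$ and $\varphi$ as $\mathbb R^l$-valued. Put $K:=[-\varepsilon,\varepsilon]^l$ and

$$f(\Pi):=-\log\mathbb P_g(Y\in K),$$

where $\mathbb P_g$ refers to the Gaussian variables only. Diagonalizing the covariance of $Y$ and using Hadamard's inequality gives $e^f\le C'\prod_j(1+C'\Gamma_j^{-2/\alpha})^{1/2}$, with $C'$ depending on $l,\varepsilon,\varphi$. Hence $\mathbf E_{\mathbb Q}e^{\beta f}<\infty$ for $\beta<\alpha$. All remaining constants depend only on $\alpha$.

*Step 1: adding a point.* We claim that for some $\beta_0\in(0,\alpha)$, all $|\beta|\le\beta_0$ and all $s$,

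$$\int_0^\infty\Psi(\beta D_{t,s}f)\,dt\le C\beta^2\int_0^\infty e^{\beta D_{t,s}f}\,\mathbb 1_{\{D_{t,s}f\ge2\}}\,dt.\tag{5.2}$$

We may assume $\varphi(s)\ne0$. The function

$$h(y):=\mathbb P_g(Y+c_\alpha y\varphi(s)\in K)/\mathbb P_g(Y\in K)$$

is even and log-concave. It is positive near 0, equals 1 at 0 and vanishes at infinity. Let $y_0:=\sup\{y:h(y)\ge1/e\}$. Then $h(y)\ge e^{-|y|/y_0}$ for $|y|<y_0$, and $h(y)\le e^{1-|y|/y_0}$ everywhere.

Since $D_{t,s}f=-\log\mathbf Eh(t^{-1/\alpha}g)\ge0$, these bounds give

$$\log(x/3)\le D_{t,s}f\le C\log(1+x),\qquad x:=t^{-1/\alpha}/y_0 .$$

The left side of (5.2) is therefore at most

$$C\beta^2y_0^{-\alpha}\int_0^\infty\log^2(1+x)\,(1+x)^{C\beta_0}x^{-1-\alpha}\,dx.$$

The integral is finite for small $\beta_0$, because $0<\alpha<2$. On the right side, the range $25\le x\le50$ contributes at least $cy_0^{-\alpha}$ to the integral. This proves (5.2).

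*Step 2: removing a point.* Let $\mathcal I$ be the set of indices $j$ for which removing $(\Gamma_j,V_j)$ decreases $f$ by at least 2. We claim that

$$\#\mathcal I\le3f.\tag{5.3}$$

For $j\in\mathcal I$, the conditional density $p$ of $g_j$ given $Y\in K$ is even and log-concave, and $p(0)\ge e^2/\sqrt{2\pi}$. Comparison with the two-sided exponential density bounds its variance by $1/(2p(0)^2)<1/16$. For a finite set $I\subset\mathcal I$, Jensen's inequality now gives

$$3^{-\#I/2}=\mathbf E\exp\Big(-\sum_{j\in I}g_j^2\Big)\ge e^{-f}e^{-\#I/16}.$$

This implies (5.3).

*Step 3: Herbst's argument.* By (5.1), (5.2), the Mecke formula and (5.3),

$$\operatorname{Ent}(e^{\beta f})\le C\beta^2\,\mathbf E_{\mathbb Q}\big[e^{\beta f}\,\#\mathcal I\big]\le C_1\beta^2\,\mathbf E_{\mathbb Q}\big[fe^{\beta f}\big].$$

With $\Lambda(\beta):=\log\mathbf E_{\mathbb Q}e^{\beta f}$, this says that $\Lambda(\beta)/\beta-C_1\Lambda(\beta)$ is non-increasing on $[-\beta_0,\beta_0]$. Its value at 0 is $m:=\mathbf E_{\mathbb Q}f$. Decrease $\beta_0$ so that $\beta_0\le1$ and $C_1\beta_0\le1/4$. Then

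$$\mathbf E_{\mathbb Q}e^{\beta_0f}\le e^{4\beta_0m/3},\qquad\mathbf E_{\mathbb Q}e^{-\beta_0f}\le e^{-4\beta_0m/5}.\tag{5.4}$$

Let $l\to\infty$. By monotone convergence, (5.4) holds for $f=\phi(Y,\varepsilon)$ and its mean $m=m(\varepsilon)\in[0,\infty]$. Since $e^{-\phi(X,\varepsilon)}=\mathbf E_{\mathbb Q}e^{-f}$ and $f\ge0$, Jensen's inequality and (5.4) give

$$\tfrac45\beta_0\,m(\varepsilon)\le\phi(X,\varepsilon)\le m(\varepsilon).$$

*Step 4: almost sure bounds.* We may assume $X\neq0$, so that $m(\varepsilon)\to\infty$. If $m(\varepsilon_0)=\infty$ for some $\varepsilon_0$, then (5.4) shows that both small deviation functions are infinite for $\varepsilon\le\varepsilon_0$.

Otherwise, consider the intervals $\{\varepsilon:2^k\le m(\varepsilon)<2^{k+1}\}$. By (5.4), Markov's inequality and monotonicity in $\varepsilon$, the probability that $\phi(Y,\cdot)$ leaves $[2^{k-1},2^{k+2}]$ somewhere on the $k$-th interval is at most $2\exp(-c2^k)$. By the Borel–Cantelli lemma, almost surely $m(\varepsilon)/4\le\phi(Y,\varepsilon)\le4m(\varepsilon)$ for all small $\varepsilon$. □

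## 6. Proof of the main result

Throughout this section, put

$$a:=1+1/\tau-1/\alpha .$$

When $a\le1$, define $r$ by $1/r=1-a=1/\alpha-1/\tau$.

### 6.1. Two reductions

Let $X_{>n}$ be the part of (1.1) with $\Gamma_j>n$. The remaining part is independent of it and vanishes with probability at least $e^{-n}$. Anderson's inequality applies to the Gaussian mixture $X$. So if $X_{>n}$ lies in a fixed union of $2^m$ balls of radius $\varepsilon$ with probability at least $1/2$, then

$$\phi(X,\varepsilon)\le n+m+1.\tag{6.1}$$

Next, we may compose $u$ with conditional expectations onto increasing finite $\sigma$-fields that together generate all the functions $uz$. This increases neither $\sup\|\varphi\|$ nor $e_k(u:E\to L_2)$. The resulting stable vectors $X_j$ converge to $X$ in finite-dimensional distributions. Hence

$$\mathbb P(\|X\|\le\varepsilon)\ge\limsup_j\mathbb P(\|X_j\|\le\varepsilon).$$

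Upper bounds for $\phi$ in terms of these two quantities thus need to be proved only for finite $S$.

### 6.2. An estimate at a fixed scale

**Proposition 6.1.** *Suppose that $a>1/2$, that $\tau$ is not critical and that $\|\varphi\|\le1$. There are $\delta,C>0$ such that, whenever $n$ is a power of 2 and*

$$\lambda_n:=n^{-a-\delta}+\sup_{k\ge1}\,(k/n)^a[k/n]^{-\delta/2}e_k(u)$$

*is finite, we have $\phi(X,Cn^{1-1/\alpha}\lambda_n)\le Cn$.*

**Proof.** The number $\delta<a-1/2$ is chosen below. Define $\omega$ by (2.1) with $\lambda=\lambda_n$, and note that $\omega(1)\ge1$. By Proposition 3.1 and Section 6.1, we may assume that $S$ is finite, that $\|\varphi\|\le C$ and that

$$e_k(u:E\to\mathcal H)\le C\omega(k),\qquad\mathcal H:=L_2(S,\sigma).$$

Let $\psi(s)\in\mathcal H$ represent evaluation at $s$. Then $\varphi=u^*\psi$ and $\int\psi\otimes\psi\,d\sigma=I$. For any $f:S\to\mathcal H$,

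$$\mathbf E\Big|\sum_{\Gamma_j>n}\Gamma_j^{-1/\alpha}g_jf(V_j)\Big|^2=Cn^{1-2/\alpha}\,\mathbf E|f(V_1)|^2.\tag{6.2}$$

In each of the two cases below, Proposition 2.2 supplies subspaces $H_k$ for a doubling sequence $N_k$, $k\ge0$. Taking intersections, we make them decreasing and eventually zero. Let $P_0$ project onto $H_0^\perp$, and $P_k$ onto $H_{k-1}\ominus H_k$. Then $\sum_kP_k=I$ and $\operatorname{rank}P_k\le CN_k$.

*Case 1: $a>1$.* Choose $b>1/2$ and $\delta>0$ with $1/2+b+\delta<a$. Use Proposition 2.2(a) with $N_k=2^kn$. For $m_k:=\lceil n/(k+1)^2\rceil$, it gives

$$e_{m_k}(P_ku)\le C(N_k/m_k)^b\omega(N_k).$$

For $k=0$ this is just the bound on $e_n(u)$.

The operator $B:=\sum_k(k+1)^{-1}N_k^{-1/2}P_k$ has Hilbert–Schmidt norm at most $C$. Put $u_0:=B^{-1}u$. Since $\sum_k(m_k-1)<2n$, additivity of entropy numbers yields

$$e_{2n}(u_0)\le C\sqrt n\,\lambda\sum_{k\ge0}(k+1)^{1+2b}2^{k(1/2+b+\delta-a)}\le C\sqrt n\,\lambda .$$

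Now $\varphi=u_0^*B\psi$ and $\int|B\psi|^2d\sigma\le C$. By (6.2), with probability at least $1/2$, $X_{>n}$ lies in the image under $u_0^*$ of a ball of radius $Cn^{1/2-1/\alpha}$. By duality, this image is covered by $2^{Cn}$ balls of radius $Cn^{1-1/\alpha}\lambda$. Apply (6.1).

*Case 2: $1/2<a\le1$.* Here $2<r\le\infty$. Take $q$ and $J$ from Proposition 4.1 for $F=E'$. Choose $\delta>0$ with

$$2\delta J\le1,\qquad1/r+2\delta<1/2.$$

Use Proposition 2.2(b) with $N_k=2^k$. It gives $\|u^*P_kG\|_{(q)}\le C2^{k/2}\omega(2^k)$. For $k=0$ this follows from the bound on the rank.

We change the density once more. Put $R_k:=2^k[2^k/n]^\delta$ and

$$h:=\tfrac12+c\sum_kR_k^{-1}|P_k\psi|^2,$$

with $c$ chosen so that $\int h\,d\sigma=1$. As $\sum_kR_k^{-1}\operatorname{rank}P_k\le C$, the constant $c$ is bounded below. From now on the $V_j$ have law $h\sigma$. Put $\psi_k:=h^{-1/\alpha}P_k\psi$ and $\varphi_k:=u^*\psi_k$. Then $\sum_k\varphi_k=h^{-1/\alpha}\varphi$ represents $X$ and is bounded by $C$. Moreover,

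$$|\psi_k|^2\le CR_k,\qquad\mathbf E\,\psi_k(V_1)\otimes\psi_k(V_1)\le CP_k .$$

For $f:S\to E'$, consider the Lévy process $M_t(f):=\sum_{\Gamma_j\le t}g_jf(V_j)$. Condition on the number $m$ of its summands, and apply Lemma 2.1(b) on the range of $P_k$ with

$$A_j=\frac{\psi_k(V_j)\otimes\psi_k(V_j)}{C\max(m,R_k)}.$$

Averaging over the Poisson variable $m$ gives

$$\|M_t(\varphi_k)\|_{(q)}\le C\max(t,R_k)^{1/2}2^{k/2}\omega(2^k)\le C\max(1,2^{-k}t)^{1/2}\beta_k,\tag{6.3}$$

where $\beta_k:=n\lambda(2^k/n)^{1/r}[2^k/n]^{2\delta}$.

These bounds are not summable in $k$, and we use Proposition 4.1 to combine them. Put $\Phi_k:=\sum_{i\ge k}\varphi_i$ and

$$A:=\max_{k\ge0}\|M_{2^k}(\Phi_k)\|_{(q)}/\beta_k.$$

This is finite, since $\Phi_k=0$ for large $k$.

Let $k\ge J$ and $|j|\le J$. The functions $\Phi_k$ and $\Phi_{k+j}$ differ by at most $J$ terms, each controlled by (6.3). Also $2^{-j/r}\beta_{k+j}\le2\beta_k$. Applying (4.1) with time rescaled by $2^k$, we obtain

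$$\|M_{2^k}(\Phi_k)\|_{(q)}\le\tfrac14\max_{|j|\le J}2^{-j/r}A\beta_{k+j}+C\beta_k\le(A/2+C)\beta_k .$$

For $k<J$, the left side is at most $C\beta_k$. This follows from $\|\Phi_0\|\le C$, (6.3) and $\beta_0\ge\omega(1)\ge1$. Hence $A\le A/2+C$, and $A$ is bounded.

Write $n=2^{k_0}$. For $k\ge k_0$, the bound on $A$ and (6.3) give

$$\|M_{2^k}(\Phi_{k_0})\|_{(q)}\le C\sum_{i=k_0}^k2^{(k-i)/2}\beta_i\le C(2^k/n)^{1/2}n\lambda.$$

Split $(n,\infty)$ into dyadic intervals and use the contraction principle. Since $\alpha<2$,

$$\mathbf E\Big\|\sum_{\Gamma_j>n}\Gamma_j^{-1/\alpha}g_j\Phi_{k_0}(V_j)\Big\|\le C\sum_{k\ge k_0}2^{-k/\alpha}(2^k/n)^{1/2}n\lambda\le Cn^{1-1/\alpha}\lambda.$$

The rest of $X_{>n}$ comes from $\sum_{k<k_0}\psi_k$, whose second moment is at most $Cn$. By (6.2), it equals $u^*\xi$ with $\mathbf E|\xi|^2\le Cn^{2-2/\alpha}$. By duality, $e_{Cn}(u^*)\le C\lambda$. So, with probability at least $1/2$, $X_{>n}$ lies in a fixed union of $2^{Cn}$ balls of radius $Cn^{1-1/\alpha}\lambda$. Again (6.1) finishes the proof. □

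### 6.3. Critical exponents

For $r>1$, the next construction uses finite sections of diagonal operators of the kind studied by Aurzada (2007) and by Aurzada, Lifshits and Linde (2009), Section 6. The endpoint $r=1$ needs a different building block.

**Proposition 6.2.** *If $\tau$ is critical for $E'$, then "$\Rightarrow$" in (1.2) fails for $L(t)=1/\log\log(t+20)$ and some S$\alpha$S vector in $E'$.*

**Proof.** Put $\mathcal N(u):=\sup_kk^ae_k(u)/L(k)$. Let $\xi_i$ be independent standard S$\alpha$S variables. For every $n$, we construct finite sums $X=\sum_i\vartheta_i\xi_ix_i$ such that

$$\mathbb P(\|X\|>t)\le Ct^{-\alpha},\qquad\phi(X,cn^{-1/\tau})\ge cn,\tag{6.4}$$

and such that $\mathcal N(u)$ is arbitrarily small. Here $uz=(\vartheta_i\langle z,x_i\rangle)_i\in\ell_\alpha$.

*The case $r>1$.* Let $x_i$, $n\le i\le N$, be uniformly equivalent to the unit vector basis of $\ell_r^{N-n+1}$. Put $\vartheta_i:=(i\log N)^{-1/\alpha}$. For large $N$, $\frac12\le\sum_i\vartheta_i^\alpha\le2$.

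The number of indices with $\vartheta_i|\xi_i|\ge n^{-1/\alpha}$ has mean at least $cn$. Chernoff's bound therefore gives $\|X\|>cn^{1/r-1/\alpha}$ outside an event of probability $e^{-cn}$.

The diagonal operator $(i^{-1/\alpha})_{i\ge1}$ from $\ell_{r'}$ to $\ell_\alpha$, where $1/r'=a>0$, has entropy numbers of order $k^{-a}$ (Kühn (2005), Theorem 2.2). Hence $e_k(u)\le C(\log N)^{-1/\alpha}k^{-a}$. As $u$ has rank at most $N$, also $e_k(u)\le C2^{-k/N}$. Use the first bound for $k\le N^2$ and the second for $k>N^2$. This shows that $\mathcal N(u)\to0$ as $N\to\infty$.

*The case $r=1$.* Now $\alpha<1$ and $a=0$. By Khinchin's inequality, $\ell_1^n(\ell_2^N)$ embeds into some $\ell_1^m$ with bounded distortion. So we can choose $x_{li}\in E'$, $l\le n$, $i\le N$, uniformly equivalent to its unit vector basis. Take all coefficients equal to $\vartheta:=(nN)^{-1/\alpha}$.

Each of the $n$ rows has an entry with $\vartheta|\xi_{li}|\ge n^{-1/\alpha}$ with probability at least $c$. Chernoff's bound again gives the second inequality in (6.4). Moreover, $\|u\|\le CN^{-1/2}$ and $u$ has rank at most $nN$. As before, $\mathcal N(u)\to0$.

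In both cases, $\|X\|\le C(\sum_i|\vartheta_i\xi_i|^p)^{1/p}$ with $p=\min(r,2)>\alpha$. The tail bound in (6.4) follows from $\mathbf E\min(1,|\vartheta\xi_1/t|^p)\le C(\vartheta/t)^\alpha$.

*Summation of the blocks.* There is $C_0\ge1$ such that $\mathcal N(u+u')\le C_0(\mathcal N(u)+\mathcal N(u'))$. Take independent blocks $X_j$ with parameters $n_j$ and $\mathcal N(u_j)\le C_0^{-j}$. By (6.4), $X:=\sum_j2^{-j}X_j$ converges almost surely. Its generating operator $u=\bigoplus_j2^{-j}u_j$ has $\mathcal N(u)<\infty$.

For $\varepsilon_j:=c2^{-j}n_j^{-1/\tau}$, Anderson's inequality gives $\phi(X,\varepsilon_j)\ge c2^{-j\tau}\varepsilon_j^{-\tau}$. Choose $n_j$ so large that $L(1/\varepsilon_j)\le4^{-j}$. Then the right side of (1.2) fails. □

### 6.4. Conclusion

**Proof of Theorem 1.3.** Proposition 6.2 shows that (ii) implies (i).

For every $\tau$, Theorem 1.4 and Propositions 1.1 and 1.2(a) give "$\Leftarrow$" in (1.2). They also give "$\Rightarrow$" with $\succeq$ on both sides. Assume from now on that $\tau$ is not critical, and normalize so that $\|\varphi\|\le1$.

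*The case $a\le1/2$.* If $r<2$, then $E'$ has type $p$ for some $p>r>\alpha$; take $p=1$ when $r<1$. For finite $S$, this gives $\mathbf E\|X_{>n}\|^p\le Cn^{1-p/\alpha}$. By Section 6.1, $\phi(X,Cn^{1/p-1/\alpha})\le n+1$. If $r=2$, Dvoretzky's theorem forces $E'$ to be finite-dimensional, and then $\phi(X,\varepsilon)\preceq\log(1/\varepsilon)$.

In either case, $\phi(X,\varepsilon)\preceq\varepsilon^{-\tau'}$ for some $\tau'<\tau$. Hence $e_n(u)\preceq n^{-a'}$ for some $a'>a$. So both sides of (1.2) always hold, and neither holds with $\approx$.

*The case $a>1/2$.* Suppose that $e_k(u)\preceq k^{-a}L(k)$. Potter's bound $L(k)\le CL(n)[k/n]^{\delta/4}$ gives $\lambda_n\le Cn^{-a}L(n)$. By Proposition 6.1,

$$\phi\big(X,Cn^{-1/\tau}L(n)\big)\le Cn$$

for dyadic $n$. Since $L$ is admissible, this is the right side of (1.2).

It remains to show that $\phi(X,\varepsilon)\approx\varepsilon^{-\tau}L(1/\varepsilon)^\tau$ implies $e_m(u)\succeq m^{-a}L(m)$. The upper bound for $e_m(u)$ is already known. Suppose that $e_m(u)=o(m^{-a}L(m))$ along a subsequence. Fix $R>1$ and take a dyadic $n\in[Rm,2Rm)$.

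In the supremum defining $\lambda_n$, the terms with $[k/n]\ge R$ are at most $CR^{-\delta/4}n^{-a}L(n)$. The other terms are at most $R^ae_m(u)=o(n^{-a}L(n))$. Hence $\liminf_nn^a\lambda_n/L(n)=0$.

By Proposition 6.1, for every $c>0$ we then have $\phi(X,cn^{-1/\tau}L(n))\le Cn$ infinitely often, with $C$ independent of $c$. This contradicts the lower bound for $\phi$. □

## 7. Examples and applications

### 7.1. Classical spaces

The values of $r$ for which the classical spaces contain $\ell_r^n$ uniformly are well known. The critical exponents are given by $1/\tau=1/\alpha-1/r$, where $r>\alpha$ runs through the following sets.

| Space | Values of $r$ |
|---|---|
| infinite-dimensional Hilbert space | $\{2\}$ |
| $L_q[0,1]$, $2<q<\infty$ | $\{2,q\}$ |
| $L_q[0,1]$, $1<q<2$ | $[q,2]$ |
| $L_\infty[0,1]$, $\ell_\infty$ | $[1,\infty]$ |

For instance, in Hilbert space (1.2) can fail only at $\tau=2\alpha/(2-\alpha)$.

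### 7.2. The $\alpha$-stable sheet

The $d$-dimensional $\alpha$-stable sheet $Z_\alpha^d$ is generated by

$$(uf)(s)=\int_{s_1}^1\cdots\int_{s_d}^1f(t)\,dt,\qquad s\in[0,1]^d .$$

For its small deviation function in $L_q$, Li and Linde (2004) proved a lower bound of order $\varepsilon^{-\alpha}\log(1/\varepsilon)^{\alpha(d-1)}$. Aurzada, Lifshits and Linde (2009), Section 7.1.5, obtained an upper bound with logarithmic exponent $\alpha(d-1/2)$ and suggested that the lower bound is the true rate. This is indeed so.

**Corollary 7.1.** *For $0<\alpha<2$, $d\ge1$ and $1\le q<\infty$,*

$$-\log\mathbb P\big(\|Z_\alpha^d\|_{L_q[0,1]^d}\le\varepsilon\big)\approx\varepsilon^{-\alpha}\log(1/\varepsilon)^{\alpha(d-1)}.$$

**Proof.** Only the upper bound is needed, and we may assume $q\ge2$. Let $p$ be conjugate to $q$. After reflection, $u$ maps the unit ball of $L_p$ into a ball of the periodic Sobolev space of dominating mixed smoothness 1. The entropy numbers of that ball in $L_2$ are of order $n^{-1}(\log n)^{d-1}$; see Dũng, Temlyakov and Ullrich (2018), Chapter 6. Thus

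$$e_n(u:L_p\to L_\alpha)\le e_n(u:L_p\to L_2)\preceq n^{-1}(\log n)^{d-1}.$$

Since $L_q$ has finite cotype, $\tau=\alpha$ is not critical, and Theorem 1.3 applies. □

**Remark.** For the supremum norm, $\tau=\alpha$ is critical. Corollary 1.5 reduces upper bounds in that case to the entropy of $v$, which we have not determined for $d\ge2$.

## References

Artstein, S., Milman, V. and Szarek, S.J. (2004). Duality of metric entropy. *Ann. of Math.* **159** 1313–1328.

Aurzada, F. (2007). Metric entropy and the small deviation problem for stable processes. *Probab. Math. Statist.* **27**.

Aurzada, F., Lifshits, M. and Linde, W. (2009). Small deviations of stable processes and entropy of the associated random operators. *Bernoulli* **15** 1305–1334.

Caffarelli, L.A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* **214** 547–563.

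Dũng, D., Temlyakov, V. and Ullrich, T. (2018). *Hyperbolic Cross Approximation.* Birkhäuser.

Krivine, J.-L. (1976). Sous-espaces de dimension finie des espaces de Banach réticulés. *Ann. of Math.* **104** 1–29.

Kuelbs, J. and Li, W.V. (1993). Metric entropy and the small ball problem for Gaussian measures. *J. Funct. Anal.* **116** 133–157.

Kühn, T. (2005). Entropy numbers of general diagonal operators. *Rev. Mat. Complut.* **18** 479–491.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

Li, W.V. and Linde, W. (1999). Approximation, metric entropy and small ball estimates for Gaussian measures. *Ann. Probab.* **27** 1556–1578.

Li, W.V. and Linde, W. (2004). Small deviations of stable processes via metric entropy. *J. Theoret. Probab.* **17** 261–284.

Maurey, B. (1974). Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$. *Astérisque* **11**.

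Maurey, B. and Pisier, G. (1976). Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach. *Studia Math.* **58** 45–90.

Mourtada, J. (2026). Quantitative characterization of Gaussian small ball probabilities. arXiv:2611.17071.

Paouris, G. and Pathak, R. (2026). Optimal mean width and metric entropy estimates for convex bodies. arXiv:2607.29522.

Pisier, G. (1986a). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206** 167–241.

Pisier, G. (1986b). Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations. *Math. Ann.* **276** 105–136.

Pisier, G. (1989). *The Volume of Convex Bodies and Banach Space Geometry.* Cambridge Univ. Press.

Wu, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* **118** 427–438.
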